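\documentclass[aps,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\li}{li}
\begin{document}
\title{Monotonic Random Geometric Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The random geometric series $x_n=2x_p$, with $p$ uniform on $\{0,\ldots,n-1\}$, is studied on the event that it never decreases. All moments of $x_n$ on this event are determined up to a factor $1+o(1)$. In particular, the event has probability $R^{-n}\exp[(\frac14+o(1))(\ln n)^2/\ln\ln n]$, where $R\cong2.3645$ is the optimal cost of a classical search problem. This answers a question of Ben-Naim and Krapivsky. Monotonicity destroys multiscaling and log-normality. For $n$ outside a set of zero logarithmic density, $x_n$ concentrates on two explicit values, with limiting probabilities of about $0.2535$ and $0.7465$.
\end{abstract}
\maketitle

\section{Introduction}

Recurrences that refer to a randomly chosen earlier term are among the simplest processes with unbounded memory. A basic example is the random geometric series, in which each new element is twice a randomly selected predecessor. Ben-Naim and Krapivsky \cite{bk} found its moments,
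\begin{equation}
\label{free}
\langle x_n^s\rangle=\frac{\Gamma(n+2^s)}{\Gamma(2^s)\,n!},
\end{equation}
and expressed its asymptotically log-normal distribution through Stirling numbers. They closed by asking how likely the series is to be monotonic.

The variable $m_n=\log_2x_n$ is the depth of node $n$ in a random recursive tree, and much is known in that setting. There are normal and Poisson approximations for a single depth \cite{dev,ds}, as well as limit laws and complete expansions for the number of nodes at each depth \cite{fhn,kms}. The largest depth has mean $e\ln n-\frac32\ln\ln n+O(1)$ \cite{pit,af}, and its large deviations were analyzed recently \cite{cm}. These results concern one element or the unordered collection of elements. Monotonicity constrains the order of all of them, and we know of no earlier determination of even its exponential cost.

In this article, we pass from the law of $x_n$ alone to its joint law with the event that the whole series is monotonic. The main result, Eq.~(\ref{main}), is the asymptotically exact counterpart of (\ref{free}) on this event, for every real $s$. It yields the probability of monotonicity, Eqs.~(\ref{Pn}) and (\ref{lnP}), and a two-point limit law for $x_n$, Eq.~(\ref{two}).

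The exponential rate is governed by a one-sided version of the linear search problem \cite{bell,beck}. That version, its recurrence, its separatrix and its optimal plan were studied by Baryshnikov and Zharnitsky \cite{bz}. We also borrow the device of subtracting a value function from the energy of a chain, familiar from dynamic programming and from the method of effective potentials \cite{cg}. All the properties that we use are proved in the appendices.

\section{Monotonic Multiplicative Series}

Let $x_0=1$ and
\begin{equation}
x_n=2x_p,
\end{equation}
with $p$ drawn uniformly and independently from $\{0,\ldots,n-1\}$ at each step. We call the series monotonic if $x_0\le x_1\le\cdots\le x_n$. (Strict increase forces $p=n-1$ at every step and has probability $1/n!$.) Let $P_n$ be the probability of monotonicity, and let $\langle\cdot\rangle_*$ be the conditional average. Throughout, $s$ is a fixed real number and $z=2^s$. The symbol $\simeq$ means that a ratio tends to one, and $c,C$ are positive constants that may depend on $s$.

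After $x_0$, a monotonic series consists of a run of $k_1$ twos, a run of $k_2$ fours, and so on. Each member of run $i$ may select any member of run $i-1$. The $n!$ possible histories are equally likely, so with $k_0=1$,
\begin{equation}
\label{exact}
Q_n(z)\equiv P_n\langle x_n^s\rangle_*
=\frac1{n!}\sum_{m\ge1}z^m\sum_{k_1+\cdots+k_m=n}\ \prod_{i=1}^m k_{i-1}^{\,k_i},
\end{equation}
where all $k_i\ge1$. For example, $n!P_n=1,2,5,15,52$ for $n=1,\ldots,5$.

\subsection{The Optimal Profile}

Let $K$ be the largest run length, and single out the first run of that length. Put $a_0=K$, and let $a_1,\ldots,a_r$ be the lengths of the earlier runs, read backward in time. The element $x_0$ is represented by $a_{r+1}=1$. Let $l_1,\ldots,l_q$ be the lengths of the later runs, read forward. Then $m=r+1+q$ and
\begin{equation}
\label{split}
\prod_{i=1}^m k_{i-1}^{\,k_i}=K^n\prod_{j=0}^r\Big(\frac{a_{j+1}}K\Big)^{a_j}
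\prod_{i=2}^q\Big(\frac{l_{i-1}}K\Big)^{l_i}.
\end{equation}
In the variables $v_j=\ln(K/a_j)$, the first product on the right is $\exp(-K\sum_je^{-v_j}v_{j+1})$. The sum has the form of the expected cost of finding an exponentially distributed target through excursions of lengths $v_1,v_2,\ldots$ \cite{bz}.

To minimize this cost, define $g(u)$ for $u\ge0$ as the limit of the iteration
\begin{equation}
\label{iter}
g_0(u)=2u+2,\qquad g_{k+1}(u)=u+\ln g_k(g_k(u)).
\end{equation}
Appendix A shows that the limit exists and satisfies
\begin{equation}
\label{g}
g(u)=u+\ln g(g(u)),\qquad u+\tfrac12<g(u)\le u+\ln(4u+6)\le 2u+2.
\end{equation}
It also shows that $g'$ is Lipschitz, that $1\le g'\le D$ for a constant $D$, and that $\tau=g(0)$ obeys $\frac12<\tau<1$. The orbit $u_0=0$, $u_{j+1}=g(u_j)$ solves
\begin{equation}
\label{orbit}
u_{j+2}=e^{u_{j+1}-u_j},\qquad u_1=\tau.
\end{equation}

Next, let
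\begin{equation}
W(u)=\int_u^\infty e^{-v}g(v)\,dv,\qquad B(u,v)=e^{-u}v+W(v)-W(u).
\end{equation}
For $u,v\ge0$ the function $B$ is nonnegative, and it vanishes exactly on the curve $v=g(u)$ and at the origin (Appendix A). Telescoping gives the identity
\begin{equation}
\label{tele}
\prod_{j=0}^r\Big(\frac{a_{j+1}}K\Big)^{a_j}
=\exp\Big[-KW(v_0)+KW(\ln K)-K\sum_{j=0}^rB(v_j,v_{j+1})\Big],
\end{equation}
in which $0\le KW(\ln K)\le2\ln K+4$. The optimal profile is therefore $v_j=u_j$, and by (\ref{orbit}) its cost is
\begin{equation}
\label{R}
R=W(0)=\sum_{j\ge0}e^{-u_j}u_{j+1}=\tau+\sum_{j\ge0}e^{-u_j}.
\end{equation}
The constants $\tau\cong0.7465$ and $R\cong2.3645$ are the first step and the cost of the optimal search plan \cite{bz}. Their digits play no role in the proofs.

\subsection{The Moments}

By (\ref{split}) and (\ref{tele}), the longest run carries the weight $K^ne^{-RK}$, which peaks at $K=n/R$. We therefore set
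\begin{equation}
N=\frac nR,\qquad L=\ln n,\qquad \alpha_j=Ne^{-u_j},\qquad J=\max\{j:\alpha_j\ge L^{3/2}\}.
\end{equation}
Equations (\ref{g}) and (\ref{orbit}) imply $J\to\infty$, $J\le2L$, and
\begin{equation}
\label{scales}
\alpha_j/\alpha_{j+1}=u_{j+2},\qquad u_{J+i}=L+O(\ln L),\qquad L^{3/2}\le\alpha_J\le CL^{5/2}
\end{equation}
for each fixed $i$.

Each of the lengths $a_1,\ldots,a_J$ fluctuates over many integers and contributes a Gaussian factor. These factors enter the amplitude
\begin{equation}
\label{amp}
A_n=\frac{e^{NW(u_J)}N^{-\alpha_J}}{(1-\tau)R}\prod_{j=0}^{J-1}\alpha_{j+1}\sqrt{\frac{2\pi g'(u_j)}{\alpha_j}}.
\end{equation}
One or two shorter runs open the series. Their discreteness matters, and they contribute the sums
\begin{equation}
S_1=\sum_{1\le b\le L^2}b^{\alpha_J}N^{-b},\qquad
S_2=\sum_{1\le b,d\le L^2}b^{\alpha_J}d^{\,b}N^{-b-d}.
\end{equation}
Our main result, proved in Appendix B, is that for every real $s$, as $n\to\infty$ through all integers,
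\begin{equation}
\label{main}
Q_n(z)\simeq A_nR^{-n}\,z^{J+3}\,(S_1+zS_2)\,(1-\tau+\tau z).
\end{equation}
At $s=0$ this is the probability of monotonicity,
\begin{equation}
\label{Pn}
P_n\simeq A_n(S_1+S_2)\,R^{-n}.
\end{equation}
The ratio of the two formulas gives the conditional moments,
\begin{equation}
\label{mom}
\langle x_n^s\rangle_*\simeq z^{J+3}\,\frac{S_1+zS_2}{S_1+S_2}\,(1-\tau+\tau z).
\end{equation}
A single scale $2^J$ controls all of them, in contrast with the multiscaling in (\ref{free}).

\subsection{The Probability Distribution}

Equation (\ref{mom}) holds for all $z>0$, so $m_n$ concentrates on $\{J+3,J+4,J+5\}$. For most $n$, one of these values drops out. Put
\begin{equation}
\xi=\alpha_{J+2},\qquad \kappa=\min_{d=2,3,\ldots}\frac d{\ln d}=\frac3{\ln3}.
\end{equation}
Appendix B shows that all but a vanishing fraction of $S_1+S_2$ comes from $b\simeq\alpha_{J+1}\simeq\xi L$. At fixed $b$, the contributions to $S_2$ and $S_1$ have the ratio
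\begin{equation}
\label{ratio}
\sum_{1\le d\le L^2}\exp(b\ln d-d\ln N).
\end{equation}
Fix $0<\epsilon<1$. If $\xi\le\kappa-\epsilon$, this ratio is at most $\sum_{d\ge1}N^{-\epsilon d/(2\kappa)}$, and $S_2/S_1\to0$. If $\xi\ge\kappa+\epsilon$, the term $d=3$ diverges, and $S_2/S_1\to\infty$.

Call $n$ \emph{generic} if $|\alpha_j-\kappa|\ge\epsilon$ for all $j$. The other integers lie in windows of bounded logarithmic width around the points $\kappa Re^{u_j}$. They have zero logarithmic density because $u_{j+1}-u_j\to\infty$. Define
\begin{equation}
\mu_n=1+\#\{j\ge0:\ \kappa Re^{u_j}<n\}.
\end{equation}
Since $\alpha_{J+1}\to\infty$ and $\alpha_{J+3}\to0$, for large $n$ this integer equals $J+3$ when $\xi\le\kappa$ and $J+4$ otherwise. Along generic $n$, Eq.~(\ref{mom}) becomes
\begin{equation}
\langle x_n^s\rangle_*\simeq2^{s\mu_n}(1-\tau+2^s\tau).
\end{equation}
Convergence of these generating functions gives the limit law
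\begin{equation}
\label{two}
{\rm Prob}_*(x_n=2^{\mu_n})\to1-\tau,\qquad{\rm Prob}_*(x_n=2^{\mu_n+1})\to\tau.
\end{equation}

\subsection{The Typical Behavior}

To express the results through standard functions, we need the counting function $\nu(u)=\#\{j\ge0:u_j<u\}$. Substituting $g(u)=u+O(\ln u)$ twice into (\ref{g}) gives
\begin{equation}
g(u)=u+\ln u+\frac{2\ln u}u+O\Big(\frac{\ln^2u}{u^2}\Big).
\end{equation}
Under $u\to g(u)$, the logarithmic integral $\li u$ increases by $1+\frac3{2u}$ and $\ln\ln u$ increases by $\frac1u$, both with error $O(u^{-2}\ln u)$. These errors are summable along the orbit, since $u_j\ge j/2$. Hence
\begin{equation}
\label{nu}
\nu(u)=\li u-\tfrac32\ln\ln u+O(1).
\end{equation}
As $\mu_n=1+\nu(\ln(N/\kappa))$, a monotonic series satisfies
\begin{equation}
\log_2x_n=\li(\ln n)-\tfrac32\ln\ln\ln n+O(1)
\end{equation}
with probability tending to one, whether or not $n$ is generic. Thus $x_n=n^{(\ln2+o(1))/\ln\ln n}$. A series that never decreases ends far below the unconstrained typical value $n^{\ln2}$.

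The same function governs $P_n$. The logarithm of the $j$th factor of the product in (\ref{amp}) is $\frac12(L-u_j)-(u_{j+1}-u_j)+O(1)$. These terms add up to $\frac12\int_0^L\nu(u)\,du+O(L)$. The rest of $A_n(S_1+S_2)$ is $e^{O(L)}$, by (\ref{end}) below. Integrating (\ref{nu}), we obtain
\begin{equation}
\label{lnP}
\ln P_n=-n\ln R+\tfrac12\big[L\li L-\li(L^2)\big]-\tfrac34L\ln\ln L+O(L).
\end{equation}
The second term is asymptotic to $L^2/(4\ln L)$, so the correction to exponential decay exceeds every power of $n$.

\subsection{Extremal Statistics}

Appendix B also identifies the series that dominate $P_n$. Given monotonicity, the following hold with probability tending to one.
\begin{enumerate}
\item[(i)] $a_j\simeq\alpha_j$, uniformly for $0\le j\le J+1$.
\item[(ii)] Either $r=J+1$, or $r=J+2$ and $a_r=d\le L^2$. Given $a_0,\ldots,a_{J+1}=b$, these alternatives have relative weights $1$ and $d^{\,b}K^{-d}$, up to uniform factors $1+o(1)$.
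\item[(iii)] $l_1\simeq\tau N$, and $q$ is $1$ or $2$.
\end{enumerate}
Moreover, ${\rm Prob}_*(q=1)\to1-\tau$ and ${\rm Prob}_*(q=2,\,l_2=l)\to(1-\tau)\tau^l$.

The multiplicity of the largest element is therefore either extensive, close to $\tau n/R$, or finite and geometrically distributed. This provides a check. The series stays monotonic at step $n+1$ exactly when the new element selects one of the last two runs, so
\begin{equation}
\frac{P_{n+1}}{P_n}\to(1-\tau)\,\frac{1+\tau}R+\tau\,\frac\tau R=\frac1R,
\end{equation}
in agreement with (\ref{lnP}).

At the other extreme, the number $k_1=a_r$ of twos oscillates. Along $n=\lfloor Re^{u_j}\rfloor$ we have $\xi\to1<\kappa$, and (ii) gives $k_1\simeq\ln n$. Along $n=\lfloor3Re^{u_j}\rfloor$ we have $\xi\to3$. The function $3\ln d-d$ has a strict positive maximum at $d=3$, so $k_1=3$ with probability tending to one. Consequently
\begin{equation}
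\liminf_{n\to\infty}{\rm Prob}_*(x_4=2)=0,\qquad\limsup_{n\to\infty}{\rm Prob}_*(x_4=2)=1.
\end{equation}
Conditioning on ever longer monotonic stretches does not define a limiting process.

\section{Generalization}

Suppose that monotonicity is imposed up to step $n$, and that the series then evolves freely up to step $n'>n$. At step $k$, the conditional mean of the sum of the $s$th powers of all elements is multiplied by $1+z/k$. This gives
\begin{equation}
\langle x_{n'}^s\,|\,x_0,\ldots,x_n\rangle=\frac z{n+1}\Big(\sum_{p=0}^nx_p^s\Big)\prod_{k=n+1}^{n'-1}\frac{k+z}{k+1},
\end{equation}
which is (\ref{free}) when $n=0$.

Now let $n\to\infty$ generically, with $s\ge0$. With probability tending to one, the run $l_1$ has value $2^{\mu_n}$ and the run $a_j$ has value $2^{\mu_n-1-j}$. Properties (i)--(iii) then give the limit in probability of $z^{-\mu_n}(n+1)^{-1}\sum_px_p^s$. This variable is at most $z^{-\mu_n}x_n^s$, whose second moment is bounded by (\ref{mom}), so its mean converges too. Uniformly in $n'>n$,
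\begin{equation}
\langle x_{n'}^s\rangle_*\simeq\frac{2^{s\mu_n}}R\Big(2^s\tau+\sum_{j\ge0}2^{-sj}e^{-u_j}\Big)\Big(\frac{n'}n\Big)^{2^s-1}.
\end{equation}
The spectrum $2^s-1$ of Ref.~\cite{bk} returns, with an amplitude that records the optimal search plan.

\section{Summary}

We determined the moments of the random geometric series on the event of monotonicity, and with them the probability of that event, up to a factor $1+o(1)$. A monotonic series has about $\ln n/\ln\ln n$ runs, whose lengths follow the optimal plan of a search problem. Gaussian fluctuations of these lengths produce a superpolynomial correction to exponential decay. A possible short final run produces the two-point law of $x_n$.

The errors in our estimates decay only as small powers of $\ln n$, so the limits may be approached slowly. Series with a prescribed number of descents, and series with random multipliers, are natural next problems.

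\appendix
\section{The Functions $g$ and $B$}

\emph{Existence.} By induction, each $g_k$ in (\ref{iter}) is continuous and concave, $g_k(u)-u$ is nondecreasing, and
\[
g_k(0)\ge0.5,\quad g_k(0.5)\ge1.65,\quad g_k(1.65)\ge3.17,\quad g_k(3.17)\ge4.6.
\]
The step uses $g_k(4.6)\ge4.6$ together with $\ln1.65>0.5$, $\ln3.17>1.15$ and $\ln4.6>1.52$. The iteration preserves order, and $g_1(u)=u+\ln(4u+6)\le g_0(u)$. Hence the $g_k$ decrease to a concave increasing function $g$ with the same lower bounds. It is continuous for $u>0$ by concavity, and at $0$ because it is increasing and upper semicontinuous. By Dini's theorem the convergence is locally uniform, which gives the equation in (\ref{g}).

The function $f(v)=v-\ln g(v)$ is convex and satisfies $f(g(u))=u$. Since $\tau\ge\frac12$ and $f(\frac12)<0=f(\tau)$, we have $\tau>\frac12$, which completes (\ref{g}). By convexity, $f<0$ on $[\frac12,\tau)$, and the slopes of $f$ on $[\tau,\infty)$ are at least some $1/D>0$. So the slopes of $g$ lie in $[1,D]$, and
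\begin{equation}
\label{sign}
{\rm sign}\,[f(v)-u]={\rm sign}\,[v-g(u)]\qquad(u\ge0,\ v\ge\tfrac12).
\end{equation}

\emph{Smoothness.} The right derivative of $g$ obeys $1/g'(u)=1-g'(g(u))/g(g(u))$. Take two orbits $v_j,\tilde v_j$ of $g$, and put $\Delta_j=|g'(v_j)-g'(\tilde v_j)|\le D$. Using $v_j,\tilde v_j\ge j/2$ and $|v_j-\tilde v_j|\le D^j|v_0-\tilde v_0|$, we find
\[
\Delta_j\le\frac{2D^2}{j+2}\,\Delta_{j+1}+D^{j+5}|v_0-\tilde v_0|.
\]
Iteration gives $\Delta_0\le|v_0-\tilde v_0|\sum_{j\ge0}D^{j+5}(2D^2)^j/(j+1)!$. Thus $g'$ exists and is Lipschitz, and $f'=1-g'/g$ is bounded and Lipschitz.

\emph{The bound $\tau<1$.} Let $w_0=0$, $w_1=1$ and $w_{j+2}=e^{w_{j+1}-w_j}$, so that $w_2=e$, $w_3<5.6$ and $w_4>17$. By (\ref{sign}), $w_{j+1}\le g(w_j)$ implies $f(w_{j+1})\le w_j$, which means $w_{j+2}\le g(w_{j+1})$. If $\tau\ge1$, it would follow that $w_4\le g(w_3)\le2w_3+2<14$, a contradiction.

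\emph{Zeros of $B$.} The function $B(u,g(u))$ has zero derivative and vanishes at infinity, so it is identically zero. Also
\[
\partial_vB=e^{-u}-e^{-f(v)},\qquad\partial_uB=e^{-u}[g(u)-v].
\]
The convex function $f-u$ is negative at $\frac12$. As $v$ grows from $0$, therefore, $B$ strictly increases on a possibly empty initial part of $[0,\frac12]$, strictly decreases until $v=g(u)$, and then strictly increases. Its initial value $W(0)-W(u)$ is positive unless $u=0$. This proves that $B\ge0$ and identifies its zeros.

\emph{Estimates.} Uniformly in $u\ge0$,
\begin{align}
e^uB(u,g(u)+y)&=\frac{y^2}{2g'(u)}+O(|y|^3),&&|y|\le\tfrac12,\label{B1}\\
e^uB(u,v)&\ge c\min\{1,(v-g(u))^2\},&&v\ge\tfrac12,\label{B2}\\
B(u,v)&\ge c\,ve^{-v},&&\tfrac12\le v\le u+\tfrac14.\label{B3}
\end{align}
For (\ref{B1}), integrate $\partial_vB$ using $f(g(u)+y)=u+y/g'(u)+O(y^2)$. This gives (\ref{B2}) near $v=g(u)$, and monotonicity on each side extends it to all $v\ge\frac12$. In the range of (\ref{B3}) we have $\partial_uB\ge0$, so $B(u,v)\ge B(v-\frac14,v)$. The latter function is positive and continuous. For large $v$ it equals $e^{-v}[v+O(\ln v)]$, because $W(v)=e^{-v}[v+O(\ln v)]$. This proves (\ref{B3}).

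\section{Derivation of Eq.~(\ref{main})}

\subsection{Discarding Atypical Series}

Call a set of terms in (\ref{exact}) negligible if its sum is $O(R^{-n}e^{-cn})$. The rearrangement inequality and the convexity of $k\ln k$ give
\[
\prod_ik_{i-1}^{\,k_i}\le\prod_ik_i^{k_i}\le n^{n-m+1}.
\]
There are fewer than $2^n$ terms, so those with $m>Cn/L$ are negligible when $C$ is large. The remaining terms number $e^{o(n)}$ and have $z^m=e^{o(n)}$. With $\omega=RK/n$,
\begin{equation}
\label{gam}
K^ne^{-RK}/n!\le R^{-n}e^{-n(\omega-1-\ln\omega)}.
\end{equation}
By (\ref{split}) and (\ref{tele}), for any fixed $\delta>0$ we may thus assume that $|\omega-1|\le\delta$ and $\sum_jB(v_j,v_{j+1})\le\delta$.

Write $o_\delta(1)$ for quantities that vanish as $n\to\infty$ and then $\delta\to0$. Let $i$ be the last index with $v_i<\frac12$. The function $B$ extends continuously to the compact set $[0,\infty]\times[0,\frac12]$, where it vanishes only at the origin. So if $i\ge1$, both $v_{i-1}$ and $v_i$ are $o_\delta(1)$. If $i=0$, then $v_i=0$.

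In either case, (\ref{B2}) gives $v_{i+j}=u_j+o_\delta(1)$ successively for each fixed $j$. The chain cannot end during these steps, since $v_{r+1}=\ln K\to\infty$. By (\ref{R}),
\[
a_i+\cdots+a_r\ge[R-\tau-o_\delta(1)]K.
\]
If $i\ge1$, adding $a_{i-1}$ yields $n\ge[R+1-\tau-o_\delta(1)]K$. As $\tau<1$, this contradicts $|\omega-1|\le\delta$ for small $\delta$. Hence $i=0$.

Fix such a small $\delta$. Up to negligible terms, the sum (\ref{exact}) can be taken over all series with
\begin{equation}
\label{dom}
|\omega-1|\le\delta,\qquad a_1,\ldots,a_r\le K'\equiv e^{-1/2}K,\qquad l\equiv l_1+\cdots+l_q\le\theta K,
\end{equation}
where $\theta=(1+\tau)/2<1$. Conversely, any such data with total length $n$ describe exactly one term of (\ref{exact}).

\subsection{The Last Runs}

For $0\le l\le\theta K$, let $T(l)$ be the sum of $z^q\prod_{i=2}^q(l_{i-1}/K)^{l_i}$ over the compositions of $l$. Set $T(l)=0$ for other $l$.

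The factor with $i=2$ is at most $\theta^{l_2}$, and each later factor is at most $(l_{i-1}/K)\theta^{l_i-1}$. Summing freely over $l_2,\ldots,l_q$ bounds the terms with $q\ge2$ parts by $z^qK^{2-q}(1-\theta)^{2-2q}$. Therefore, for $1\le l\le\theta K$,
\begin{equation}
\label{T}
T(l)=z+z^2\sum_{l_2=1}^{l-1}\Big(\frac{l-l_2}K\Big)^{l_2}+O(K^{-1}).
\end{equation}
Thus $T$ is bounded, and dominated convergence gives
\begin{equation}
\label{Tlim}
T(l)\to\frac{z(1-\tau+\tau z)}{1-\tau}\qquad\text{when }l/K\to\tau.
\end{equation}

\subsection{Two Bounds on the Earlier Runs}

For real $a_0=a\in[1,K]$ and $a_{r+1}=1$, define
\[
Z(a)=\sum_{r\ge0}z^r\sum_{1\le a_1,\ldots,a_r\le K'}\ \prod_{j=0}^r\Big(\frac{a_{j+1}}K\Big)^{a_j},\qquad Y(u)=e^{KW(u)}Z(Ke^{-u}).
\]
From now on $a=Ke^{-u}$ and $v(b)=\ln(K/b)$. Separating the first step gives
\begin{align}
K^aZ(a)&=1+z\sum_{b\le K'}b^aZ(b),\label{Zrec}\\
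Y(u)&=e^{KW(\ln K)-KB(u,\ln K)}+z\sum_{b\le K'}e^{-KB(u,v(b))}\,Y(v(b)).\label{Yrec}
\end{align}
For large $K$ and all integers $a\le K$, we claim that
\begin{equation}
\label{apriori}
Z(a)\le2(a/K)^a,\qquad Y(u)\le2e^4K^2\Phi(a),
\end{equation}
where $\Phi(a)=\exp(C_0\ln^2a)$ with a suitable constant $C_0$.

To prove the first bound, increase $a_{r+1}$ to $a_0$ and apply the rearrangement inequality. Each product is then at most $\prod_{j=0}^r(a_j/K)^{a_j}$. The bound follows because $\sum_{b\le K'}(b/K)^b\to0$, its terms being dominated by $e^{-b/2}$. In particular, $Y$ is finite.

For the second, consider $z\sum_be^{-KB(u,v(b))}\Phi(b)/\Phi(a)$. Terms with $b\le ae^{-1/4}$ exist only if $a\ge2$. They total at most $za^{1-C_0/4}$, which is below $\frac14$ for large $C_0$. By (\ref{B3}), the other terms total at most $z\sum_{b\le K'}(b/K)^{cb}\Phi(b)$, which tends to zero by dominated convergence. Hence the maximum $M$ of $Y/\Phi$ over integer $a$ satisfies $M\le e^4K^2+M/2$, as required.

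By (\ref{gam}) and (\ref{apriori}), the terms in (\ref{dom}) with $|\omega-1|>n^{-1/3}$ contribute $O(R^{-n}e^{-cn^{1/3}})$. We discard them too, so that $K\simeq N$. All estimates below are uniform in the remaining $K$.

\subsection{The First Runs}

Let $|u-u_J|\le1$, so that $cL^{3/2}\le a\le CL^{5/2}$. The part of $Y(u)$ with one or two further runs, each of length at most $L^2$, is
\begin{equation}
Y_J(u)=ze^{KW(u)}K^{-a}\sum_{b\le L^2}b^aK^{-b}X(b),\qquad X(b)=1+z\sum_{d\le L^2}d^{\,b}K^{-d}.
\end{equation}
We show that
\begin{equation}
\label{end}
Y(u)\simeq Y_J(u),\qquad\ln Y_J(u)=O(L),\qquad|(\ln Y_J)'(u)|\le\Lambda\equiv C\Big(L+\frac{\alpha_J\ln L}L\Big).
\end{equation}

For $0\le\rho\le L^3$, the sum of $k^\rho Z(k)$ over those integers $k\le K'$ that satisfy $\rho\ln k\le kL/4$ is $o(1)$. Indeed, by (\ref{apriori}) such a term is at most $2e^{-kL/5}$ if $k\le\sqrt K$, and at most $2e^{L^4-k/2}$ otherwise. We use this fact three times in (\ref{Zrec}).
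\begin{itemize}
\item For $\rho=d\le L^{2/3}$, every $k$ qualifies, so $Z(d)\simeq K^{-d}$.
\item For $\rho=b\le L^{8/5}$, every $k>L^{2/3}$ qualifies, so $K^bZ(b)\le[1+o(1)]X(b)$.
\item For $\rho=a$, every $k>L^{8/5}$ qualifies. The leading $1$ in (\ref{Zrec}) is also negligible, since $2^aK^{-2}\to\infty$. So $Y\le[1+o(1)]Y_J$.
\end{itemize}
Since $Y\ge Y_J$, the first claim in (\ref{end}) follows.

The upper bound in the second claim follows from (\ref{Yrec}) and (\ref{apriori}), because only $b\le L^2$ occur in $Y_J$. For the lower bound, put $\beta=Ke^{-g(u)}=a/g(g(u))$ and choose $b=\lceil\beta\rceil$. Then $v(b)\le g(u)$, and
\[
KB(u,v(b))\le K[W(v(b))-W(g(u))]=\int_\beta^bg\Big(\ln\frac Kt\Big)dt\le\int_0^1\Big(2\ln\frac Kt+2\Big)dt=O(L).
\]
Three such rounded steps lead from $a$ to lengths $O(L^{3/2})$, $O(L^{1/2})$ and finally $1$, which we take as the element $x_0$. By (\ref{tele}), this single term of $Y_J$ is at least $e^{-CL}$.

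For the third claim, $d\ln Y_J/da$ is the mean of $\ln(b/\beta)$ under the distribution $\phi(b)\propto b^aK^{-b}X(b)$ on $1\le b\le L^2$. Since $1\le X(b+1)/X(b)\le L^2$,
\[
\ln\frac{\phi(b+1)}{\phi(b)}=a\ln\Big(1+\frac1b\Big)-L+O(\ln L),\qquad\frac a\beta=L+O(\ln L).
\]
With $\zeta=C\ln L/L$ and $C$ large, the first expression is at most $-1$ for $b\ge(1+\zeta)\beta$ and at least $1$ for $b+1\le(1-\zeta)\beta$. So $\phi$ decays geometrically outside $|b-\beta|\le\zeta\beta+1$, and it concentrates on $b\simeq\beta$. The range $b<\beta/2$ has probability $O(e^{-\beta/4})$, and elsewhere $|\ln(b/\beta)|\le2|b-\beta|/\beta$. The mean of $|\ln(b/\beta)|$ is thus $O(\zeta+1/\beta)$. Multiplying by $|da/du|=a$ completes the proof of (\ref{end}).

\subsection{The Intermediate Runs}

For $0\le j\le J$, let $\eta_j=(2D)^{j-J}/\ln L$ and $I_j=\{u\ge0:|u-u_j|\le\eta_j\}$. For $j<J$, the map $g$ sends $I_j$ to within $\eta_{j+1}/2$ of $u_{j+1}$. We may therefore define, on $I_j$,
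\begin{equation}
Y_j(u)=z\,\sigma(u)\,Y_{j+1}(g(u)),\qquad\sigma(u)=Ke^{-g(u)}\sqrt{\frac{2\pi g'(u)}{Ke^{-u}}}.
\end{equation}
The function $\ln\sigma$ is Lipschitz, uniformly in $K$. By downward induction, $\ln Y_j$ has Lipschitz constant at most $(2D)^{J-j}\Lambda\le\Lambda/\eta_j$. On $I_j$ we have $\sigma\ge c\sqrt{\alpha_j}/L\ge cL^{1/4}$, so $Y_j\ge e^{-CL}$ for all $j$.

From (\ref{scales}) and $u_i\ge i/2$, we get $\alpha_j\ge\alpha_{J-1}(J-j)!/2^{J-j}$ for $j<J$, with $\alpha_{J-1}\simeq L\alpha_J$. Setting $\varepsilon_j=\Lambda/(\eta_j\sqrt{\alpha_j})$, we conclude that
\begin{equation}
\label{errors}
\min_{j<J}\alpha_j\eta_j^2\ge\frac{cL^{5/2}}{\ln^2L},\qquad\sum_{j<J}\varepsilon_j\le\frac{C\Lambda\ln L}{\sqrt{\alpha_{J-1}}}=O(L^{-1/4}\ln^2L).
\end{equation}

Now take $u\in I_j$ with $j<J$, so that $a\simeq\alpha_j$. In (\ref{Yrec}), keep the terms for which $y=v(b)-g(u)$ obeys $|y|\le\eta_{j+1}/2$. For large $n$, this whole range has $b\le K'$ and $v(b)\in I_{j+1}$. By (\ref{B2}) and (\ref{apriori}), all other terms, including the first, total at most $\exp(CL^2-c\alpha_j\eta_j^2)$. By (\ref{errors}) this is below $e^{-L^2}Y_j(u)$.

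On the retained range, $e^{-KB(u,v(b))}$ is unimodal in $b$ with maximum $1$. Its sum therefore differs from its integral by $O(1)$. Substituting $b=Ke^{-g(u)-y}$ and using (\ref{B1}) and (\ref{B2}), we obtain
\[
\sum_be^{-KB(u,v(b))}=\sigma(u)\big[1+O(a^{-1/2}+e^{-ca\eta_j^2})\big]+O(1)=\sigma(u)[1+O(\varepsilon_j)].
\]
It remains to control the variation of $Y_{j+1}$. With $\lambda=\Lambda/\eta_{j+1}=O(\varepsilon_j\sqrt a)$,
\[
\sum_be^{-KB(u,v(b))}\left|\frac{Y_{j+1}(v(b))}{Y_{j+1}(g(u))}-1\right|
\le\sum_b\lambda|y|\,e^{\lambda|y|-cay^2}\le C\varepsilon_j\sum_be^{-cay^2/2}\le C\varepsilon_j\,\sigma(u).
\]
So the retained terms of (\ref{Yrec}), evaluated with $Y_{j+1}$ in place of $Y$, add up to $Y_j(u)[1+O(\varepsilon_j)]$. Start from (\ref{end}) and descend from $j=J$ to $j=0$. The accumulated relative error vanishes by (\ref{errors}), and hence
\begin{equation}
\label{Y0}
Y(0)\simeq Y_0(0)=z^J\,Y_J(u_J)\prod_{j=0}^{J-1}\sigma(u_j).
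\end{equation}

The same induction applies when the discarded terms are omitted altogether. Thus all but a vanishing fraction of $Y(0)$ comes from chains with $v_j\in I_j$ for $j\le J$, followed by one or two runs of length at most $L^2$. By (\ref{R}), these chains have $(a_0+\cdots+a_r)/K\to R-\tau$ uniformly, and so $l/K\to\tau$.

\subsection{Summation over the Longest Run}

Since $T$ is bounded, the last observation allows us to replace it by the limit (\ref{Tlim}). Including a factor $z$ for the longest run,
\[
Q_n(z)=[1+o(1)]\,\frac{z^2(1-\tau+\tau z)}{1-\tau}\sum_{K:\,|\omega-1|\le n^{-1/3}}\frac{K^ne^{-RK}}{n!}\,Y_0(0)+O\big(R^{-n}e^{-cn^{1/3}}\big).
\]
At fixed $J$ and $L$, the explicit expression (\ref{Y0}) satisfies $d\ln Y_0(0)/d\ln K=O(L^4)$. We may therefore evaluate it at $K=N$, where it equals $(1-\tau)R\,A_nz^{J+1}(S_1+zS_2)$. The remaining sum is asymptotic to $\int_0^\infty K^ne^{-RK}dK/n!=R^{-n-1}$. The additive error is irrelevant because $Y_0(0)\ge e^{-CL}$. This proves (\ref{main}).

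All terms are positive, so at $z=1$ the discarded series have vanishing conditional probability. Property (i) follows from $v_j\in I_j$ and the concentration of $\phi$. Property (ii) follows from the form of $X(b)$ and the uniform limit (\ref{Tlim}). Property (iii) and the limit law of $(q,l_2)$ follow from (\ref{T}).

\end{document}
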